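\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Pyr}{Pyr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\interior}{int}

\title{\LARGE\bf Correlated Equilibria of Polynomial Games:\\ a Universal Family and its Implications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein, Ozdaglar, and Parrilo showed that finitely many moments do not suffice to describe the correlated equilibria of a polynomial game. They asked what can be said about the image of the equilibrium set under a polynomial moment map, and whether it is semialgebraic. We show that this image can be any nonempty compact convex set, even with two players. More strongly, a single one-parameter family of two-player polynomial games realizes the pyramid over every metrizable compact convex set as a set of correlated equilibria. We characterize the images which arise from algebraic coefficients, and show that no algorithm approximates the best equilibrium payoff. Two-player zero-sum games are provably tamer: their images can be computed to any accuracy, and a typical convex set is not among them. Even so, the mixed extension of matching pennies has an image which is not semialgebraic.
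\end{abstract}

\section{Introduction}
In a finite game the correlated equilibria \cite{aumann} form a polytope. In a polynomial game, where the players choose points of intervals and the utilities are polynomials, they form a compact convex set of measures. Stein, Ozdaglar, and Parrilo \cite{sop} found that this set can have extreme points of infinite support. They deduced that membership in it cannot be tested with finitely many moments, although this is possible for Nash equilibria.

This leaves open the possibility that the finite-dimensional projections of the set, such as the set of equilibrium payoffs, are simple. The paper \cite{sop} ends by asking whether anything can be said about these projections beyond compactness and convexity, whether they are semialgebraic, and whether they can be bounded from inside by computation. We answer these questions.

\paragraph{Contributions}
\begin{itemize}
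\item We construct two-player polynomial games $G_r$, of one fixed degree and with one real parameter $r$, whose sets of correlated equilibria include the pyramid over every metrizable compact convex set (Theorem~\ref{thm:main}). Apart from one isolated point, the extreme correlated equilibria can therefore form any Polish space. The apex of the pyramid cannot be dispensed with (Proposition~\ref{prop:apex}).

\item We show that the moment images of two-player polynomial games are exactly the nonempty compact convex sets, and that the same holds for payoff sets with any number $n\geq2$ of players. We also determine exactly which images arise from algebraic coefficients. The best equilibrium payoff cannot be approximated by any algorithm, so there is no general method which produces convergent inner bounds (Theorem~\ref{thm:moments}).

\item We show that the game studied in \cite{sop} already has a moment image of degree five which is not semialgebraic. However, universality fails for two-player zero-sum games, and for them convergent inner bounds do exist (Theorem~\ref{thm:zs}).
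\end{itemize}

\paragraph{Related Literature}
The closest work is \cite{sop} and its companion \cite{spo}, which characterizes correlated equilibria by test functions and gives outer approximations to their moments. For finite games, Lehrer, Solan, and Viossat \cite{lsv} proved that every polytope is a set of correlated equilibrium payoffs. Theorem~\ref{thm:moments}(b) is the counterpart for polynomial games. Datta \cite{datta} proved a universality theorem for Nash equilibria of finite games, in which the sets realized are real algebraic varieties.

Anagnostides et al.\ \cite{adf} recently proved that computing one approximate correlated equilibrium is PPAD-hard in concave games of growing dimension. Our undecidability result concerns a different problem, optimization over exact equilibria, and its strategy sets are one-dimensional.

There are parallels in ergodic theory. Bousch \cite{bousch} analyzed the intricate convex set formed by the first trigonometric moments of the measures invariant under doubling. Kucherenko and Wolf \cite{kw} realized every compact convex subset of $\R^d$ as the set of integrals of a continuous function against shift-invariant measures. There the function is built for the set and has infinitely many degrees of freedom, whereas our data are polynomials of bounded degree.

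Several of our tools are familiar. Confining the support of an equilibrium by adding up incentive constraints is the idea behind dual reduction \cite{myerson}. Proposition~\ref{prop:states} is a form of the representation of a compact convex set as a state space \cite{alfsen}. Hilbert's tenth problem is a standard source of undecidability for the coefficients of rational series \cite{ss}. Proposition~\ref{prop:forges} is known for finite games \cite{forges}, and the count of convex sets at the end of Section~\ref{sec:zs} is the usual entropy argument \cite{bronshtein}.

\paragraph{Outline}
Section~\ref{sec:results} gives the definitions and states the theorems. Section~\ref{sec:universal} builds the universal family, and Section~\ref{sec:moments} applies the construction to moments and payoffs. Section~\ref{sec:zs} treats zero-sum games. Section~\ref{sec:future} lists open questions.

\section{Description of the results}\label{sec:results}
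Let $\N=\{0,1,\ldots\}$. We write $\Delta(C)$ for the Borel probability measures on $C$ with the weak* topology, $\delta_p$ for the unit mass at $p$, and $\|\nu\|$ for total variation. For $\theta\neq0$, the image of a measure $\nu$ on $\R$ under multiplication by $\theta$ is $\theta_*\nu$. Strategy sets are $I=[0,1]$ unless we say otherwise. Two players are called $X$ and $Y$, and $\delta_o$ is the unit mass at the origin of $I^2$.

\begin{definition}
A distribution $\mu$ on strategy profiles is a \textbf{correlated equilibrium} if, for each player, almost every recommendation is a best reply to the conditional distribution of the others' strategies. The set of these is $\CE(G)$. A \textbf{moment image} of $G$ is a set $\{\int f\,d\mu:\mu\in\CE(G)\}\subseteq\R^d$, where $f$ is a vector of $d$ polynomials.
\end{definition}

This agrees with the definition in \cite{hs}. By \cite[Section 2]{spo} it is equivalent to
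\begin{equation}\label{eq:test}
\int g(x_i)\,[u_i(x)-u_i(t,x_{-i})]\,d\mu(x)\geq0
\end{equation}
for all players $i$ and all $t\in I$, where $g$ ranges either over indicators of Borel sets or over squares of polynomials. In particular $\CE(G)$ is compact and convex.

We use two standard facts. Every polynomial game has a finitely supported Nash equilibrium \cite{karlin,sop08}. Sets defined by first-order formulas over $\R$ are semialgebraic; when the coefficients are algebraic, such formulas are decidable and each nonempty such set contains a point with algebraic coordinates (Tarski--Seidenberg, see \cite{bpr}).

\begin{definition}
A \textbf{compact convex set} will always be a nonempty, metrizable, compact convex subset $K$ of a locally convex Hausdorff space. The \textbf{pyramid} over it is $\Pyr(K)=\{(\alpha,\alpha\xi):\alpha\in[0,1],\ \xi\in K\}$, with apex $(0,0)$.

A compact convex subset of $\R^d$ or $\R^\N$ is \textbf{effectively closed} if some algorithm lists exactly the rational affine functions, each of finitely many coordinates, which are strictly positive on it.
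\end{definition}

\begin{theorem}\label{thm:main}
There are polynomials $u_X,u_Y\in\Q[r,x,y]$, defining a game $G_r$ on $I^2$ for each $r\in[1,2]$, with the following property. For every compact convex set $K$ there is an $r$ such that $\CE(G_r)$ is affinely homeomorphic to $\Pyr(K)$. The apex corresponds to $\delta_o$, which is the only finitely supported correlated equilibrium.
\end{theorem}

\begin{theorem}\label{thm:moments}
\begin{enumerate}
\item[(a)] Every compact convex set in $\R^d$ is a moment image of a two-player polynomial game. The degrees of the utilities and of the moment map can be bounded in terms of $d$ alone.
\item[(b)] For $n\geq2$, every compact convex set in $\R^n$ is the set of correlated equilibrium payoffs of an $n$-player polynomial game.
\item[(c)] A compact convex set in $\R^d$ is a moment image in which the game and the moment map have real algebraic coefficients if and only if it is effectively closed and contains a point with algebraic coordinates. Two players and rational utilities suffice.
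\item[(d)] For two-player polynomial games with rational coefficients and a suitable fixed bound on the degree, no algorithm distinguishes those in which every correlated equilibrium pays $X$ zero from those in which some correlated equilibrium pays $X$ at least one.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:zs}
\begin{enumerate}
\item[(a)] For the game $u_X=xy=-u_Y$ on $[-1,1]^2$, the moment image under
\[
f=\big((1-y)(y-x)^2(y+2x)^2,\ x^2,\ x^4,\ x^2y^2\big)
\]
is not semialgebraic.
\item[(b)] Let $K$ be a moment image of a two-player zero-sum polynomial game. Let $K_N\subseteq K$ be the image of the correlated equilibria in which each player uses at most $N$ strategies. Then $K_N$ is semialgebraic for each $N$, and is within Hausdorff distance $O(N^{-2})$ of $K$. If the coefficients are algebraic, $K$ can be computed to any prescribed accuracy.
\item[(c)] The moment images in $\R^2$ of two-player zero-sum polynomial games form a meagre subset of the space of planar compact convex sets with the Hausdorff metric.
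\end{enumerate}
\end{theorem}

\section{A universal family of games}\label{sec:universal}
\paragraph{Roadmap}
The proof of Theorem~\ref{thm:main} translates a convex set into a game. We present the translation starting from the game.
\begin{itemize}
\item Proposition~\ref{prop:lines} builds games whose equilibria lie on finitely many lines through the origin and satisfy prescribed linear equations there.
\item Proposition~\ref{prop:compile} uses them to simulate linear systems whose unknowns are power series with nonnegative coefficients.
\item Proposition~\ref{prop:states} describes any compact convex set by equations $t_i+t_j=t_k$, and Proposition~\ref{prop:select} stores the list of equations in the digits of $r$.
\item Proposition~\ref{prop:system} imposes all these equations by one finite system of power series.
\end{itemize}

Let $E$ be a finite set with a distinguished element $e_0$. Call positive rationals $(\lambda_e)_{e\in E}$ \textbf{admissible} if $\lambda_{e_0}=1$ and the ratios $\lambda_e/\lambda_f$, over ordered pairs $e\neq f$, are distinct. The $\lambda_e$ are then distinct too. Put $L_e=\{(x,y)\in(0,1]^2:y=\lambda_ex\}$. The marginals of a measure $\mu_e$ on $L_e$ are $\mu_e^X$ and $\mu_e^Y=(\lambda_e)_*\mu_e^X$.

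\begin{proposition}\label{prop:lines}
Let $(\lambda_e)$ be admissible. Let $A$ and $B$ be matrices over $\Q[r]$ with columns indexed by $E$, neither of which has a zero column for any $r\in[1,2]$. One can compute $u_X,u_Y\in\Q[r,x,y]$ such that, for each $r\in[1,2]$, a distribution $\mu\in\Delta(I^2)$ is a correlated equilibrium if and only if
\begin{enumerate}
\item[(i)] $\mu$ is the sum of a multiple of $\delta_o$ and of measures $\mu_e$ on the sets $L_e$;
\item[(ii)] $\mu_{e_0}$ is a multiple of $\delta_{(1,1)}$;
\item[(iii)] $\sum_eA_{je}\mu_e^X=0$ and $\sum_eB_{je}\mu_e^Y=0$ for every row $j$.
\end{enumerate}
All equilibrium payoffs are zero. The degree in $(x,y)$ depends only on the sizes of $A$ and $B$.
\end{proposition}

\begin{proof}
Append to each matrix the negatives of its rows, so that $A\tau\leq0$ is equivalent to $A\tau=0$, and likewise for $B$. Add zero rows so that both have rows $0,\ldots,J$ and row $0$ is zero. Let $\zeta_0=1$, and let $\zeta_1,\ldots,\zeta_J$ be reciprocals of distinct primes which divide no numerator or denominator of any $\lambda_e$. Put $D=1+2(J+1)|E|$ and
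\[
P_X(x,y)=x\prod_{j,e}(\lambda_ex-\zeta_jy)^2 .
\]
The numbers $\zeta_j/\lambda_e$ are distinct. Hermite interpolation therefore gives a polynomial $h$ over $\Q[r]$, of degree less than $D$ and with $h(0)=0$, such that $H_X(x,y)=y^Dh(x/y)$ satisfies
\[
H_X(\zeta_j,\lambda_e)=A_{je},\qquad
\partial_xH_X(\zeta_j,\lambda_e)=\begin{cases}1&(j,e)=(0,e_0),\\0&\text{otherwise.}\end{cases}
\]
Define $P_Y$ and $H_Y$ in the same way, with $x$ and $y$ exchanged, $1/\lambda_e$ in place of $\lambda_e$, and $B$ in place of $A$. For a large integer $M$ let
\[
u_X=H_X-MP_X,\qquad u_Y=H_Y-MP_Y .
\]
These are homogeneous of degree $D$ in $(x,y)$ and vanish on every $L_e$. Also $u_X(0,y)=u_Y(x,0)=0$.

\emph{Claim 1.} For large $M$ we have $u_X+u_Y\leq0$ on $I^2$, with equality only at the origin and on the $L_e$.

By homogeneity we may work on the segment $x+y=1$ in $I^2$. There $P_X$ vanishes when $x=0$ or $y/x=\lambda_e/\zeta_j$, and $P_Y$ vanishes when $y=0$ or $y/x=\lambda_e\zeta_j$. By the choice of the primes, the nonnegative function $P_X+P_Y$ vanishes only when $y/x=\lambda_e$ for some $e$, and these zeros have order exactly two.

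On $L_e$ both $H_X$ and $H_Y$ vanish. For $e\neq e_0$, Euler's identity shows that their gradients vanish as well. At $(1,1)$ it shows that the gradients are $(1,-1)$ and $(-1,1)$, which cancel. So $H_X+H_Y$ vanishes to second order at every zero of $P_X+P_Y$. The quotient $(H_X+H_Y)/(P_X+P_Y)$ is thus bounded on the segment, uniformly in $r$, and any $M$ above this bound will do.

For $\tau\in\Delta(E)$ define
\[
g_\tau(t)=\sum_e\tau_e\,u_X(t,\lambda_e),\qquad
\ell(t)=t(t-1)\prod_{j\geq1}\Big(\frac{t-\zeta_j}{1-\zeta_j}\Big)^2 .
\]

\emph{Claim 2.} For large $M$ we have $g_\tau(t)\leq\tau_{e_0}\ell(t)$ whenever $t\geq0$ and $A\tau=0$. The corresponding statement holds for $Y$.

The set of $(r,\tau)\in[1,2]\times\Delta(E)$ with $A\tau=0$ is compact. Since no column of $A$ is zero, no such $\tau$ is a vertex of the simplex. Hence there is $\eta>0$ such that every such $\tau$ has two coordinates $\tau_e,\tau_{e'}\geq\eta$, with $e\neq e'$.

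The polynomial $P_X(t,\lambda_e)$ has a simple zero at $0$, double zeros at the points $\zeta_j\lambda_e/\lambda_f$, and no other zeros. If $\zeta_j\lambda_e/\lambda_f=\zeta_{j'}\lambda_{e'}/\lambda_{f'}$, then $j=j'$ by the choice of primes, and then $f=e$ and $f'=e'$ by admissibility. So with $\omega(t)=t\prod_{j\geq0}(t-\zeta_j)^2$ we have
\[
P_X(t,\lambda_e)+P_X(t,\lambda_{e'})=\omega(t)\,q_{ee'}(t),
\]
where $q_{ee'}$ has degree $D-\deg\omega$ and is positive on $[0,\infty)$.

The interpolation conditions and $A\tau=0$ show that $\sum_f\tau_fH_X(t,\lambda_f)-\tau_{e_0}\ell(t)$ is divisible by $\omega$. The quotient has degree at most $D-\deg\omega$ and uniformly bounded coefficients. It is therefore at most $Cq_{ee'}$ on $[0,\infty)$, for a constant $C$ independent of $r$, $\tau$, $e$, $e'$. Thus $g_\tau\leq\tau_{e_0}\ell+(C-M\eta)\,\omega q_{ee'}$, which proves the claim.

Both claims are first-order statements, so a suitable $M$ can be found by search.

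Now let $\mu$ be a correlated equilibrium. Each player can get zero by always playing $0$, so $\int(u_X+u_Y)\,d\mu\geq0$, and Claim 1 gives (i). Given a recommendation $x>0$, the conditional law of $y$ is $\sum_e\tau_e\delta_{\lambda_ex}$, where $\tau_e=\tau_e(x)$ is the density of $\mu_e^X$ with respect to the $x$-marginal of $\mu$. Playing $tx$ earns $x^Dg_\tau(t)$, and
\[
g_\tau(1)=0,\qquad g_\tau(\zeta_j)=(A\tau)_j,\qquad g_\tau'(1)=\tau_{e_0}.
\]
The deviations to $\zeta_jx$ force $A\tau\leq0$, hence $A\tau=0$. If $x<1$ then $t=1$ is an interior maximum, so $\tau_{e_0}=0$. Together with the same argument for $Y$, this gives (ii) and (iii).

Conversely, assume (i)--(iii), so that $A\tau(x)=0$ for almost every $x>0$. For $0<x<1$ we have $\tau_{e_0}=0$, and Claim 2 gives $g_\tau\leq0$. For $x=1$ only $t\leq1$ is available, and $\ell\leq0$ there. For $x=0$ we have $y=0$, and $u_X(\cdot,0)\leq0$ by Claim 1. So $X$ has no profitable deviation, and by symmetry neither has $Y$.
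\end{proof}

\begin{definition}
A \textbf{positive system} is a finite set of equations $\sum_pa_{cp}F_p=b_c$ with $a_{cp},b_c\in\Q[r,z_1,\ldots,z_m]$. The unknowns $F_1,\ldots,F_N$ are formal power series in $z_1,\ldots,z_m$ with nonnegative real coefficients. The system is \textbf{bounded} by an integer $R\geq1$ if, for every $r\in[1,2]$ and every solution, the coefficient of $z^n$ in each $F_p$ is at most $R^{|n|+1}$. Here $n\in\N^m$ and $|n|=n_1+\cdots+n_m$.
\end{definition}

\begin{proposition}\label{prop:compile}
From a positive system and a bound $R$ one can compute $u_X,u_Y\in\Q[r,x,y]$ with the following properties. For each $r\in[1,2]$ there is a continuous affine map $F\mapsto\mu_F$, from solutions (topologized coefficientwise) to distributions, such that the correlated equilibria are $\delta_o$ and the measures
\[
\mu=(1-\alpha)\delta_o+\alpha\mu_F,\qquad 0\leq\alpha\leq1 .
\]
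All equilibrium payoffs are zero. Moreover:
\begin{enumerate}
\item[(a)] $\mu_F$ has infinite support and no mass at the origin. Its mass at $(1,1)$ is a computable rational $c_0>0$ independent of $F$.
\item[(b)] Either marginal of $\mu$ determines $(\alpha,\alpha F)$.
\item[(c)] There is $\varphi_0\in\Q[x,y]$ with $\int\varphi_0\,d\mu=\alpha$. If $F_p$ is a constant series in every solution, there is $\varphi_p\in\Q[x,y]$ with $\int\varphi_p\,d\mu=\alpha F_p$.
\end{enumerate}
The degrees in $(x,y)$ are bounded in terms of $m$, $N$, and the number of monomials in the system.
\end{proposition}

\begin{proof}
\emph{From series to measures.} Fix distinct primes $q_1,\ldots,q_m$, and let $\Theta=\{q^{-n}:n\in\N^m\}$, where $q^{-n}=\prod_iq_i^{-n_i}$. Let $Z_i=(2R)^{-1}(1/q_i)_*$, acting on finite signed measures on $(0,\infty)$. A series $F=\sum_nF^{(n)}z^n$ with coefficients $O(R^{|n|})$ corresponds to the finite measure
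\[
F(Z)\delta_1=\sum_nF^{(n)}(2R)^{-|n|}\delta_{q^{-n}},
\]
which determines it. Consider the following equations in finite nonnegative measures $\nu_0,\nu_p,\bar\nu_p$ $(1\leq p\leq N)$ on $(0,\infty)$, where $\nu_0$ is required to have the form $s\delta_1$:
\begin{equation}\label{eq:dil}
\sum_pa_{cp}(Z)\nu_p-b_c(Z)\nu_0=0,\qquad
\prod_{i=1}^m(1-RZ_i)\,(\nu_p+\bar\nu_p)-R\nu_0=0 .
\end{equation}
Each $RZ_i$ has norm $1/2$, so the second equation says that
\[
\nu_p+\bar\nu_p=sR\sum_n2^{-|n|}\delta_{q^{-n}} .
\]
If $s=0$, all the unknowns vanish. If $s>0$, then $\nu_p=sF_p(Z)\delta_1$ for a series $F_p$ with coefficients in $[0,R^{|n|+1}]$, and the first equations say that $F$ solves the positive system. Every solution $F$ arises in this way, because the system is bounded by $R$. All the measures are carried by $\Theta\subseteq(0,1]$. Their masses add up to $s\Gamma$, where $\Gamma=1+NR2^m$ does not depend on $F$.

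\emph{Removing short cycles.} Expand \eqref{eq:dil} into terms $a\,\theta_*\nu$, where $\nu$ is an unknown, $\theta\in\Theta$, and $a$ is a nonzero rational times a power of $r$. List every equation twice, so that each unknown occurs in at least two terms. For each term $a\,\theta_*\nu$, introduce a new unknown $\nu'$, called a copy of $\nu$, and a new equation $\nu'-\theta_*\nu=0$. Replace the term by $a\nu'$. The copies are determined by the original unknowns and have the same masses.

Index all the unknowns of the new system by $p$, its equations by $c$, and its terms by $e\in E$. Term $e$ is $a_e(\theta_e)_*\nu_{p(e)}$ and lies in equation $c(e)$. View it as an edge joining $p(e)$ to $c(e)$. The introduction of copies has replaced each old edge by a path of length three. So this bipartite graph has no multiple edges and no $4$-cycles, and every unknown has degree at least two. Let $e_0$ be the term $-\nu_0$ in the copy equation of one of the terms $-R\nu_0$. Thus $p(e_0)=0$ and $\theta_{e_0}=1$.

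\emph{From measures to lines.} Put $\rho_0=\gamma_{c(e_0)}=1$. For all other $p$ and $c$, let $\rho_p$ and $\gamma_c$ be reciprocals of distinct primes outside $\{q_1,\ldots,q_m\}$. Set
\[
\lambda_e=\gamma_{c(e)}\theta_e/\rho_{p(e)} .
\]
These slopes are admissible. Indeed, if $\lambda_e\lambda_{f'}=\lambda_{e'}\lambda_f$, then unique factorization shows that the pairs of edges $\{e,f'\}$ and $\{e',f\}$ have the same endpoints, counted with multiplicity. In a simple bipartite graph without $4$-cycles this forces the two pairs to be equal. If $e\neq f$, it follows that $e=e'$ and $f=f'$.

For each original unknown, count the edges incident to it or to its copies, and give each of these edges a weight $w_e$ equal to the reciprocal of the count. Apply Proposition~\ref{prop:lines} to the equations
\[
\frac{\mu_e^X}{w_e}=\frac{\mu_f^X}{w_f}\quad\text{if }p(e)=p(f),\qquad\qquad
\sum_{e:\,c(e)=c}\frac{a_e}{w_e}\,\mu_e^Y=0\quad\text{for all }c .
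\]
Neither matrix has a zero column. The first family says that $\mu_e^X=w_e(\rho_{p(e)})_*\nu_{p(e)}$ for some measures $\nu_p$. Then $\mu_e^Y=w_e(\gamma_{c(e)}\theta_e)_*\nu_{p(e)}$, so the second family is exactly our system. Condition (ii) says that $\nu_0=s\delta_1$. Conversely, every solution is carried by $(0,1]$ and so defines measures $\mu_e$ inside $I^2$.

By the choice of weights, $\sum_e\|\mu_e\|=s\Gamma$. We define $\mu_F=\sum_e\mu_e$ with $s=1/\Gamma$. This is affine in $F$, and continuous by dominated convergence.

Part (a) holds with $c_0=w_{e_0}/\Gamma$, since $\nu_p+\bar\nu_p$ has infinite support. For (b), the sets $\rho_p\Theta$ are disjoint, and on $\rho_p\Theta$ the $x$-marginal is a fixed positive multiple of $(\rho_p)_*\nu_p$. The sets $\gamma_c\Theta$ are also disjoint. If $c$ is the equation $\nu'-\theta_*\nu=0$, then on $\gamma_c\Theta$ the $y$-marginal is a fixed positive multiple of $(\gamma_c\theta)_*\nu$. So either marginal determines all the original unknowns.

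For (c), suppose $\nu_p$ is always a multiple of $\delta_1$, and take an edge $e$ at $p$. Then $\mu_e$ is an atom at a fixed rational point, of mass $w_e\|\nu_p\|$. A suitable rational multiple of $\prod_{f\neq e}(y-\lambda_fx)$ serves as $\varphi_p$.
\end{proof}

We now turn to convex sets. For $S\subseteq\N^3$ define
\[
K_S=\{t\in[0,1]^\N:\ t_0=1,\ \ t_i+t_j=t_k\text{ for all }(i,j,k)\in S\}.
\]
Countably many continuous linear functionals separate the points of a compact convex set. Every compact convex set therefore has an affinely homeomorphic copy in $(0,1)^\N$.

\begin{proposition}\label{prop:states}
Let $K$ be a compact convex subset of $(0,1)^d$ or $(0,1)^\N$. There are affine functions $g_n$ and a set $S$ such that $\xi\mapsto(g_n(\xi))_{n\in\N}$ is an affine homeomorphism of $K$ onto $K_S$. In the first case $g_1,\ldots,g_d$ can be the coordinate functions. If $K$ is effectively closed, $S$ can be taken decidable.
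\end{proposition}

\begin{proof}
Let $V$ be the space of rational affine functions of finitely many coordinates. Let $V_+$ consist of those which are positive on $K$, and $V_1$ of those with $0<g<1$ on $K$. Put $g_0=1$, and list $V_1$ as $g_1,g_2,\ldots$, allowing repetitions. Let $S$ be the set of triples with $g_i+g_j=g_k$ in $V$. If $K$ is effectively closed, the list can be computable, and then $S$ is decidable. The map is continuous and affine, takes values in $K_S$, and is injective because $V_1$ contains the coordinates.

To see that it is onto, let $t\in K_S$. If $g_i=g_j\in V_1$, choose $l$ with $g_l=1-g_i$; then $t_i=1-t_l=t_j$. So $T(g_i)=t_i$ is well defined on $V_1$, and it is additive for sums which stay in $V_1$. Extend it to $V_+$ by $T(g)=nT(g/n)$ for large $n$. This is independent of $n$, additive, and nonnegative, and $T(1)=2T(1/2)=1$. As $V=V_+-V_+$, it extends to a $\Q$-linear functional on $V$.

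Let $\xi$ be the point whose coordinates are the values of $T$ on the coordinate functions. Then $T(g)=g(\xi)$ for all $g\in V$. If $\xi$ were outside $K$, separation and rational approximation would give $g\in V_+$ with $g(\xi)<0$, which is impossible.
\end{proof}

Call $\Phi:\N^m\to[0,\infty)$ an \textbf{exponential polynomial} if it is a polynomial over $\Z[r]$ in the coordinates $n_i$ and the powers $4^{n_i}$. Write the argument as $(i,j,k,w)$ with $w\in\N^{m-3}$. We say that $\Phi$ \textbf{selects} $S$ if $\inf_w\Phi(i,j,k,w)$ is zero for $(i,j,k)\in S$ and at least $2$ otherwise.

\begin{proposition}\label{prop:select}
There is one exponential polynomial $\Phi_r$ such that every $S\subseteq\N^3$ is selected by $\Phi_r$ for some $r\in[1,2]$. Every recursively enumerable $S$ is selected by an integer polynomial not involving $r$.
\end{proposition}

\begin{proof}
Let $\pi:\N^4\to\N$ be an injective integer polynomial, obtained by iterating $(a,b)\mapsto(a+b)^2+a$. Put
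\[
\Phi_r(i,j,k,l,n,q)=2\big(n-\pi(i,j,k,l)^2\big)^2+32\,(4^nr-q)^2 .
\]
Given $S$, let $\beta_n=1$ if $n=\pi(i,j,k,l)^2$ for some $(i,j,k)\notin S$ and some $l$, and let $\beta_n=0$ otherwise. Take $r=1+\sum_n\beta_n4^{-n-1}$. The fractional part of $4^nr$ is $\sum_{s\geq0}\beta_{n+s}4^{-s-1}$.

Suppose $(i,j,k)\notin S$. Either the first term of $\Phi_r$ is at least $2$, or $\beta_n=1$. In the latter case the fractional part lies in $[1/4,1/3]$, so the second term is at least $2$.

Suppose $(i,j,k)\in S$. Put $h=\pi(i,j,k,l)$ and $n=h^2$. Then $\beta_n=\cdots=\beta_{n+2h}=0$, so the fractional part is at most $4^{-2h}$. Taking $q=\lfloor4^nr\rfloor$ and letting $l\to\infty$ gives $\Phi_r\to0$.

Finally, by the Davis--Putnam--Robinson--Matiyasevich theorem \cite{mat}, a recursively enumerable $S$ has the form $\{(i,j,k):Q(i,j,k,w)=0\text{ for some }w\}$ with $Q$ an integer polynomial and $w$ a tuple of natural numbers. Take $\Phi=2Q^2$.
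\end{proof}

\begin{proposition}\label{prop:system}
From an exponential polynomial $\Phi$ and $d\in\N$ one can compute a positive system and a bound $R$ with the following property. For each $r$ at which $\Phi$ selects a set $S$, the solution set is affinely homeomorphic to $K_S$, and is empty if $K_S$ is. Under this correspondence $d$ of the unknowns are the constant series $t_1,\ldots,t_d$.
\end{proposition}

\begin{proof}
The series $\hat\Phi=\sum_n\Phi(n)z^n$ is rational. Its numerator lies in $\Z[r,z]$, and its denominator is a product of factors $1-4^sz_i$. Consider the following equations, with denominators cleared in the last one:
\begin{align*}
(1-z_a)(T_a+\bar T_a)&=1&&(a=1,2,3),\\
(z_1-z_a)W_a&=z_1T_1-z_aT_a&&(a=2,3),\\
O_i+\bar O_i&=1&&(1\leq i\leq d),\\
T_1&=1+\textstyle\sum_{i=1}^dz_1^iO_i+z_1^{d+1}T',\\
U_\pm&=\hat\Phi\pm\frac{(1-z_1)T_1+(1-z_2)T_2-(1-z_3)T_3}{\prod_{a=1}^m(1-z_a)} .
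\end{align*}
All unknowns have nonnegative coefficients. So the first line says that $T_a$ involves only $z_a$ and has coefficients in $[0,1]$. Setting $z_a=z_1$ in the second line shows that $T_a=\sum_it_iz_a^i$ for one common sequence $t$. That line then has the unique solution $W_a=\sum_{i,j}t_{i+j}z_1^iz_a^j$. The third line makes the $O_i$ constants, and the fourth says that $t_0=1$ and $O_i=t_i$, and determines $T'$.

The coefficient of $U_\pm$ at $(i,j,k,w)$ is $\Phi(i,j,k,w)\pm(t_i+t_j-t_k)$. Since $|t_i+t_j-t_k|\leq2$ always holds, these coefficients are all nonnegative exactly when $t\in K_S$. Every unknown is a continuous affine function of $t$. Every coefficient at $z^n$ is at most $\Phi(n)+2$, which gives $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:system} to $\Phi_r$ with $d=0$, and then apply Proposition~\ref{prop:compile}. This defines $u_X$ and $u_Y$ without reference to $K$. Given $K$, choose $S$ by Proposition~\ref{prop:states} and $r$ by Proposition~\ref{prop:select}. The solution set is then a copy of $K$. The map $(\alpha,\alpha F)\mapsto(1-\alpha)\delta_o+\alpha\mu_F$ is a continuous affine bijection from its pyramid onto $\CE(G_r)$, hence a homeomorphism. The support is infinite whenever $\alpha>0$.
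\end{proof}

\begin{corollary}
\begin{enumerate}
\item[(a)] For every nonempty Polish space there is an $r$ such that the extreme points of $\CE(G_r)$ form a homeomorphic copy of that space together with one isolated point.
\item[(b)] There is a single two-player polynomial game $G$ with rational coefficients such that every compact convex set is affinely homeomorphic to a closed face of $\CE(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every nonempty Polish space is homeomorphic to the set of extreme points of a metrizable compact simplex \cite{haydon}. This gives (a). For (b), consider
\[
K_*=\big\{(\sigma,t)\in[0,1]^{\N^3}\times[0,1]^\N:\ t_0=1,\ |t_i+t_j-t_k|\leq2(1-\sigma_{ijk})\text{ for all }i,j,k\big\}.
\]
By compactness, an affine function is positive on $K_*$ exactly when finitely many of these constraints imply that it is. So $K_*$ is effectively closed. After a rescaling, the propositions above give a rational game with $\CE(G)\cong\Pyr(K_*)$. The set on which $\sigma$ is the indicator of $S$ is a closed face of $K_*$, and it is a copy of $K_S$.
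\end{proof}

One might hope to realize $K$ itself in place of $\Pyr(K)$. This fails for every planar $K$ which is not semialgebraic.

\begin{proposition}\label{prop:apex}
In a polynomial game with any number of players, a set of correlated equilibria of dimension at most two is semialgebraic in its affine hull.
\end{proposition}

\begin{proof}
Let $L$ be the linear span of $\CE(G)$, so $\dim L\leq3$. Let $\nu$ be a Nash equilibrium with finite support $C=\prod_iC_i$. Divide the conditions for $\mu\in L$ to be an equilibrium into two groups.

The first consists of nonnegativity outside $C$, and of \eqref{eq:test} for indicators of sets disjoint from $C_i$. It defines a closed convex cone which is invariant under adding real multiples of $\nu$. This is the preimage of a closed convex cone in $L/\R\nu$, which has dimension at most two, so it is polyhedral.

The second consists of total mass one, nonnegativity on $C$, and \eqref{eq:test} for indicators of points of $C_i$. These are finitely many inequalities which are linear in $\mu$ and polynomial in $t$, required for all $t\in I$. They define a semialgebraic set.
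\end{proof}

\section{Moments and payoffs}\label{sec:moments}
\begin{proof}[Proof of Theorem~\ref{thm:moments}]
(a) After a rational affine change of coordinates we may assume $K\subseteq(0,1)^d$. Apply the construction of Section~\ref{sec:universal} with $\Phi_r$ and this $d$. The equilibria are the measures $\mu=(1-\alpha)\delta_o+\alpha\mu_\xi$ with $\xi\in K$. Proposition~\ref{prop:compile}(c), applied to $O_1,\ldots,O_d$, gives polynomials with $\int\varphi_0\,d\mu=\alpha$ and $\int\varphi_i\,d\mu=\alpha\xi_i$. Fix $\xi^0\in K$ and put
\[
f_i=\varphi_i+\xi_i^0(1-\varphi_0).
\]
Then $\int f\,d\mu=\alpha\xi+(1-\alpha)\xi^0$, so the image is $K$. The degrees depend only on $d$.

(b) Take the game and the map $f$ from (a) with $d=n$. The span $L$ of the equilibria is finite-dimensional, since $\mu_\xi$ is affine in $\xi$. By Proposition~\ref{prop:compile}(b), each marginal map is injective on the equilibria. It preserves mass, so it is injective on $L$. Polynomials separate signed measures on $I$. Hence every linear functional on $L$ is integration against a polynomial in $y$ alone, and also against a polynomial in $x$ alone.

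Represent $\mu\mapsto\int f_1\,d\mu$ by a polynomial in $y$ and add it to $u_X$. Represent $\mu\mapsto\int f_2\,d\mu$ by a polynomial in $x$ and add it to $u_Y$. This does not change any incentives. Give each further player $i\geq3$ the utility $f_i(x,y)-x_i$, so that $x_i=0$ in equilibrium. The original payoffs were zero, so the new payoff vector is $\int f\,d\mu$.

(c) If $K$ is effectively closed, we can carry out (a) with the integer polynomial of Proposition~\ref{prop:select} in place of $\Phi_r$. The utilities are then rational, and $f$ has algebraic coefficients if $\xi^0$ is algebraic.

Conversely, let $K$ be a moment image with algebraic coefficients. For large $s$, the Nash equilibria in which each player uses at most $s$ strategies form a nonempty semialgebraic set defined over the real algebraic numbers. So $K$ contains an algebraic point.

By continuity it is enough to impose \eqref{eq:test} for rational $t$ and for squares $g$ of rational polynomials. This is a computable list of inequalities. By compactness, a rational affine function $\ell$ is positive on $K$ if and only if, for some $s$, we have $\ell(\int f\,d\mu)>0$ for all distributions $\mu$ satisfying the first $s$ inequalities. By Carath\'eodory's theorem one need only consider $\mu$ with at most $s+2$ atoms, so the condition is decidable for each $s$. Thus $K$ is effectively closed.

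(d) By \cite{mat} there is an integer polynomial $Q(h,w)$ for which it is undecidable, given $h\in\N$, whether $Q(h,w)=0$ has a solution $w$ in natural numbers. Put $\Phi(i,j,k,w)=2Q(h,w)^2$. This selects $S=\N^3$ if there is a solution, and $S=\emptyset$ if there is none.

In the first case $K_S$ is empty, since $t_0+t_0\neq t_0$, and $\delta_o$ is the only equilibrium of the resulting game. In the second case $K_S$ is nonempty, and some equilibrium has mass $c_0$ at $(1,1)$. Adding $y/c_0$ to $u_X$ produces the two alternatives in the statement. The game is computable from $h$. The size of the positive system is bounded independently of $h$, so the degree is too.
\end{proof}

In the games of part (d), the first alternative can be confirmed by searching for $w$. An algorithm producing lower bounds which converge to the best payoff of $X$ would confirm the second. Therefore no such algorithm exists.

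\section{Zero-sum games}\label{sec:zs}
Throughout this section the game has two players and is zero-sum. A mixed strategy is \textbf{optimal} if it guarantees the value.

\begin{proposition}\label{prop:forges}
A distribution $\mu$ is a correlated equilibrium if and only if the conditional law of $y$ given $x$ and the conditional law of $x$ given $y$ are almost surely optimal.
\end{proposition}

\begin{proof}
Normalize the value to zero. In an equilibrium each player best replies, so $\E[u_X\mid x]\geq0$ and $\E[u_X\mid y]\leq0$. These have the same mean, so both vanish. No deviation then earns more than zero, which means that the conditional laws are optimal.

Conversely, optimal conditional laws give $\E[u_X\mid x]\leq0\leq\E[u_X\mid y]$. Again both vanish, and no deviation earns more than zero.
\end{proof}

For $u_X=xy$ on $[-1,1]^2$ the conditions read $\E[y\mid x]=\E[x\mid y]=0$, as in \cite{sop}. The proof of Theorem~\ref{thm:zs}(a) uses equilibria which spiral toward the origin along two lines and return along a third.

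\begin{proof}[Proof of Theorem~\ref{thm:zs}(a)]
Write
\[
a=\int x^2\,d\mu,\qquad b=\int x^2y^2\,d\mu,\qquad c=\int(5x^2y^2-6x^4)\,d\mu .
\]
For $k\geq1$, let $\psi(k)$ be the infimum of $c/b$ over equilibria with $\int f_1\,d\mu=0$, $b>0$, and $a\leq kb$. If the image were semialgebraic, $\psi$ would be a semialgebraic function. A positive semialgebraic function is eventually bounded below by a power of $k$. So it suffices to show that $\psi$ is positive and that $\psi(k)\leq2^{1-k}$ for odd $k$.

The condition $\int f_1\,d\mu=0$ says that $\mu$ is carried by the lines $y=x$, $y=-2x$, and $y=1$. Restrict $|xy|\,d\mu$ to the sets $\{y=x,\ y<1\}$, $\{y=-2x,\ y<1\}$, and $\{y=1\}$, and call the $x$-marginals $\kappa$, $\kappa'$, and $\eta$. Let $\eta^+$ and $\eta^-$ be the parts of $\eta$ on $x>0$ and $x<0$. The equilibrium conditions give
\begin{equation}\label{eq:flow}
\kappa'=(-\tfrac12)_*\kappa,\qquad \kappa-\kappa'=\eta^--\eta^+,\qquad \|\eta^+\|=\|\eta^-\| .
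\end{equation}
In particular $\eta^+\leq\kappa'$, so $\eta$ is carried by $[-1,\frac12]$.

Put $I_2=\int x^2\,d\kappa$. Integrating $x^2$ in \eqref{eq:flow} gives $\frac34I_2=-\int x|x|\,d\eta$. Summing over the three lines gives $b=\frac32I_2+\int|x|\,d\eta$ and $\int x^4\,d\mu=\frac98I_2+\int|x|^3\,d\eta$. Hence
\[
a=\tfrac32\|\kappa\|+\int|x|\,d\eta,\qquad
b=\int|x|(1-2x)\,d\eta,\qquad
c=\int|x|(1+x)(5-6x)\,d\eta .
\]

For odd $k$ take $\kappa=\sum_{j=0}^{k-1}\delta_{-(-1/2)^j}$, $\kappa'=(-\frac12)_*\kappa$, and $\eta=\delta_{-1}+\delta_{2^{-k}}$. These satisfy \eqref{eq:flow} and define a finitely supported measure off the axes, which is an equilibrium once normalized. Before normalization $a\leq3k$, $b\geq3$, and $c\leq5\cdot2^{-k}$. So $\psi(k)\leq2^{1-k}$.

For positivity, suppose $b>0$ and $c\leq2^{-n}b$ with $n\geq2$. Since $5-6x\geq2$ on the support of $\eta$, we have $\int|x|(1+x)\,d\eta\leq c/2$. On $[-\frac12,\frac12]$ we have $1-2x\leq4(1+x)$, so this interval contributes at most $2c\leq b/2$ to $b$. The integrand of $b$ is at most $3$, so $\eta([-1,-\frac12))\geq b/6$.

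Let $\phi(x)=\max\{0,\,n+\log_2|x|\}$. Then $\phi(x)-\phi(-x/2)\leq1$ and $\phi(x)\leq2^n|x|$. Integrating $\phi$ in \eqref{eq:flow} gives
\[
a\geq\|\kappa\|\geq\int\phi\,d\eta^--\int\phi\,d\eta^+\geq(n-1)\frac b6-2^n\frac c2\geq\frac{n-4}6\,b .
\]
Thus $\psi(k)\geq2^{-n}$ whenever $n>6k+4$.
\end{proof}

For the remaining parts we return to $I=[0,1]$. Let $D\geq1$ bound the degrees of the utility and of $f$. Put $v(x)=(x,\ldots,x^D)$ and $\cM=\conv v(I)$, which has nonempty interior in $\R^D$. Let $C_X,C_Y\subseteq\cM$ be the compact convex sets of moment vectors of optimal strategies. They depend semialgebraically on the coefficients of the game. By Proposition~\ref{prop:forges}, the equilibrium conditions are
\[
\E[v(x)\mid y]\in C_X,\qquad \E[v(y)\mid x]\in C_Y .
\]
If $C_X$ misses $\interior\cM$, it lies in a supporting hyperplane of $\cM$. All optimal strategies of $X$ are then carried by the zeros of one nonzero nonnegative polynomial of degree at most $D$, hence by a fixed set of at most $D$ points.

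The next observation is that suitable noise can be added to the recommendations without destroying equilibrium.

\begin{proposition}\label{prop:noise}
Let $G$ and $G'$ be zero-sum games of degree at most $D$. For $i\in\{X,Y\}$ let $\Lambda_i$ be an affine map with $\Lambda_iC_i\subseteq C_i'$ and $|\Lambda_i-\id|\leq\epsilon$ on $\cM$. Suppose that either $\Lambda_i=\id$ or $\Lambda_i\cM\subseteq\conv v(\Sigma_i)$ for a finite set $\Sigma_i\subseteq I$. Then for each $\mu\in\CE(G)$ there is $\mu'\in\CE(G')$ with $|\int f\,d\mu'-\int f\,d\mu|=O(\epsilon)$. The constant depends only on $D$ and the size of $f$. Player $i$ has the same marginal in $\mu'$ as in $\mu$ in the first case, and uses only $\Sigma_i$ in the second.
\end{proposition}

\begin{proof}
Draw $(x,y)$ from $\mu$. Replace $x$ by a random $x'$ whose law depends only on $x$ and satisfies $\E[v(x')\mid x]=\Lambda_Xv(x)$. In the first case take $x'=x$. In the second use barycentric coordinates in a triangulation of $\conv v(\Sigma_X)$. Replace $y$ by $y'$ in the same way, with independent randomness. Then
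\[
\E[v(x')\mid y,y']=\Lambda_X\,\E[v(x)\mid y]\in C_X',
\]
so $\E[v(x')\mid y']\in C'_X$ by convexity, and symmetrically for $Y$. The law $\mu'$ of $(x',y')$ is thus an equilibrium of $G'$. The estimate holds because $f$ is an affine function of each of $v(x)$ and $v(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zs}(b)]
Use Proposition~\ref{prop:noise} with $G'=G$. If $C_i$ misses $\interior\cM$, player $i$ already uses at most $D$ strategies, and we take $\Lambda_i=\id$. Otherwise choose $v^*\in C_i\cap\interior\cM$ and put $\Lambda_iz=(1-\epsilon)z+\epsilon v^*$.

Let $\Sigma$ be the uniform grid of $N$ points in $I$. By linear interpolation, the support functions of $\conv v(\Sigma)$ and $\cM$ differ by $O(N^{-2})$ on unit vectors. The support function of $\Lambda_i\cM$ is less than that of $\cM$ by at least $\epsilon\operatorname{dist}(v^*,\partial\cM)$. So $\Lambda_i\cM\subseteq\conv v(\Sigma)$ for some $\epsilon=O(N^{-2})$, which gives the rate.

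The set $K_N$ has a first-order definition, so it is semialgebraic. For algebraic coefficients, the sets $K_N$ give computable lower bounds converging to the support function of $K$ at each rational vector. Theorem~\ref{thm:moments}(c) gives convergent upper bounds. Running both until they are close, in finitely many directions, determines $K$ to any prescribed accuracy.
\end{proof}

Since $f$ was arbitrary, the finitely supported equilibria of a zero-sum polynomial game are dense in the set of all correlated equilibria. If that set is finite-dimensional, they span it, so it lives on a fixed finite set and is semialgebraic. Theorem~\ref{thm:main} therefore has no zero-sum version. Part (c) says the same of Theorem~\ref{thm:moments}(a).

\begin{proof}[Proof of Theorem~\ref{thm:zs}(c)]
Call a family of compact sets \emph{thin} if, as $\epsilon\to0$, it can be split into $\epsilon^{-O(1)}$ subfamilies of Hausdorff diameter $O(\epsilon)$.

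A uniformly bounded semialgebraic family of nonempty compact sets is thin. To see this, classify its members by which cubes of an $\epsilon$-grid they meet. By quantifier elimination, the class is determined by the signs of $\epsilon^{-O(1)}$ polynomials of bounded degree in a fixed number of parameters. Such polynomials have only polynomially many sign patterns \cite{bpr}.

A thin family of planar compact convex sets is nowhere dense. Indeed, every nonempty open collection of such sets contains one with a circular arc in its boundary. Cutting off any selection of $N$ disjoint small caps along the arc gives, for large $N$, a total of $2^N$ sets in the collection. Their mutual distances are at least a constant times $N^{-2}$, so a thin family cannot approximate them all.

It remains to cover the moment images by countably many thin families. Fix $D$ and a bound on the coefficients of $f$.

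First consider games in which $C_X$ misses $\interior\cM$; the case of $C_Y$ is symmetric. Then $x$ lies in a set $\Sigma$ of at most $D$ points. Write an equilibrium as $\int\sigma_y\otimes\delta_y\,d\tau(y)$, with each $\sigma_y$ optimal. By Carath\'eodory's theorem we may replace $\tau$ by a distribution with at most $D(D+1)+1$ atoms, preserving $\int\sigma_y(\{x\})\,y^s\,d\tau$ for $x\in\Sigma$ and $0\leq s\leq D$. The result is an equilibrium with the same value of $\int f\,d\mu$. So $K=K_N$ for an $N$ depending only on $D$. These images form a semialgebraic family, which is thin.

In every other game there is an integer $j$ with the following property. Each of $C_X$ and $C_Y$ contains a point whose ball of radius $1/j$ lies in $\cM$ and meets the affine hull of that set only within the set. Fix $j$. The sets $C_X$ and $C_Y$ range over thin families, and the coefficients of $f$ over a bounded set. So it suffices to show that the moment image is a Lipschitz function of $(C_X,C_Y)$ on this class of games.

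Let $C$ and $C'$ be two such sets at Hausdorff distance $\epsilon$, which we may assume small. Let $v^*$ be the distinguished point of $C'$, and let $P$ and $P'$ be the orthogonal projections onto the affine hulls of $C$ and $C'$. The affine map $P'-\id$ has size at most $\epsilon$ on $C$, and $C$ contains a relative ball of radius $1/j$. So it has size at most $c\epsilon$ on $P\cM$, where $c\geq1$ depends only on $j$ and $D$. Put
\[
\Lambda^0z=z+P'Pz-Pz,\qquad \Lambda z=(1-\beta)\Lambda^0z+\beta v^*,\qquad \beta=2jc\epsilon .
\]
For $z\in C$, the point $\Lambda^0z=P'z$ lies in the affine hull of $C'$, within $\epsilon$ of some $z'\in C'$. Then
\[
\Lambda z=(1-\beta)z'+\beta\Big(v^*+\tfrac{1-\beta}{\beta}(\Lambda^0z-z')\Big)\in C' .
\]
For $z\in\cM$ the same identity with $z'=z$ shows that $\Lambda z\in\interior\cM$. Hence $\Lambda\cM$ lies in $\conv v(\Sigma)$ for a fine enough grid $\Sigma$. Since $|\Lambda-\id|=O(\epsilon)$ on $\cM$, Proposition~\ref{prop:noise}, applied in both directions, gives the Lipschitz bound.
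\end{proof}

\section{Future work}\label{sec:future}
The degree of the family $G_r$ is fixed but large, and we have not tried to reduce it. What is the least degree at which universality, or undecidability, appears? For payoff sets, the proof of Theorem~\ref{thm:moments}(b) gives no uniform bound on the degree at all.

In the mixed extension of matching pennies, a correlated equilibrium has the same moments up to degree three as the product of its marginals, which is a Nash equilibrium. Moment images of degree at most three are therefore semialgebraic, while one of degree five is not. We do not know what happens in degree four. We also do not know whether every compact convex set occurs as a face of the equilibrium set of some two-player zero-sum polynomial game.

\end{document}
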